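\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\T}{\mathbb{T}^1}
\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Large\textsc{Strange nonchaotic attractors under Diophantine forcing:
a proof without recursive critical sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J\"ager showed that, in a $\mathcal C^1$-open set of families of circle maps
forced with a Diophantine frequency, strange nonchaotic attractors and minimal
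dynamics occur for a set of parameters of positive measure. We give a short,
self-contained proof of this theorem and of its quantitative versions. The
critical sets are defined directly, in terms of orbits that spend most of their
past in the contracting region and most of their future in the expanding one.
A comparison of two such orbits controls the size and the motion of these sets
on all scales at once. Neither the geometric estimates nor the parameter
exclusion then require an induction over scales.
\end{abstract}

\section{Introduction}

A quasiperiodically forced (qpf) circle map can have an attracting invariant
graph that is measurable but not continuous. The study of such strange
nonchaotic attractors (SNA) owes much to the examples of Herman \cite{H} and of
Grebogi \emph{et al.}\ \cite{GOPY}. In the absence of special structure, their
existence is proved by multiscale analysis in the manner of Benedicks and
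Carleson \cite{BC}. Young \cite{Y} and Bjerkl\"ov \cite{B} developed this method
for $\mathrm{SL}(2,\R)$-cocycles. J\"ager extended it to nonlinear maps, first
for a large set of frequencies \cite{J1} and then for any given Diophantine
frequency \cite{J2}.

To state the main theorem of \cite{J2}, let $\mathcal P$ be the space of
families $(F_\tau)_{\tau\in[0,1]}$ of diffeomorphisms
$F_\tau(\theta,x)=(\theta,f_{\tau,\theta}(x))$ of $\TT$ that are $\mathcal C^1$
in $(\tau,\theta,x)$. Write $\omega\in\mathcal D(\sigma,\nu)$ if
$d(k\omega,0)>\sigma|k|^{-\nu}$ for all integers $k\neq0$.

\begin{thm}\label{t.main}
For all $\sigma,\nu>0$ there is a non-empty $\mathcal C^1$-open set
$\mathcal U\subseteq\mathcal P$ such that the following holds. If
$(F_\tau)\in\mathcal U$ and $\omega\in\mathcal D(\sigma,\nu)$, then for all
$\tau$ in a set of positive measure the map
\[
 f_\tau(\theta,x)=(\theta+\omega,f_{\tau,\theta}(x))
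\]
is minimal and has a unique SNA, which carries its only physical measure.
\end{thm}

As in \cite{J2}, this follows from a quantitative statement with explicit
$\mathcal C^1$-conditions, Theorem~\ref{t.basic}. We also prove the variant
designed for the forced Arnold circle map, Theorem~\ref{t.refined}.

In \cite{J1,J2}, each critical region is built from the previous one, using a
time scale that depends on the parameter. Its geometry is under control only
after two recurrence conditions have been imposed on all earlier levels.
Orbit combinatorics, geometry and parameter exclusion must therefore advance
together, and the components of the surviving parameter set must be counted at
each stage. The later work known to us, such as \cite{WJ,R}, keeps the recursive
construction.

Here we call $\theta$ critical of order $n$ if some orbit over $\theta$ lies
mostly in the contracting region for $n$ steps backwards and mostly in the
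expanding region for $n$ steps forwards. This definition refers to no earlier
level, and it separates the proof into three parts.
\begin{enumerate}
\item Two such orbits are mostly in the same region at the same time, so they
are close. Hence the critical sets are exponentially small and move at distinct
speeds, whether or not the intermediate levels recur slowly
(Lemma~\ref{l.compare}).
\item The parameters with a fast return are then estimated separately for each
$n$, and the bounds are added (Section~\ref{s.exclusion}).
\item For the remaining parameters, a shortest counterexample to trapping in the
contracting region would be critical of too high an order (Lemma~\ref{l.block}).
This yields the invariant graphs, and minimality follows from a further use of
the comparison in~1.
\end{enumerate}
Beyond calculus, we use only basic ergodic theory and the unique ergodicity of
irrational rotations.

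Several ingredients have predecessors. The geometric hypotheses, slow recurrence
and the intervals called shadows below are adapted from \cite{Y,B,J1,J2}. The
idea of obtaining minimality by stretching a piece of the attractor that crosses
the repeller comes from \cite{B,J1}. Our critical orbits are finite versions of
the sink-source orbits of \cite{J0}. Defining critical points by their behaviour
in both time directions is the approach of Pujals and Rodriguez Hertz to surface
diffeomorphisms \cite{PRH}; see also \cite{CP}. A two-orbit estimate similar to
Lemma~\ref{l.compare} is used in \cite{FGJ} to show that SNA are Lipschitz on
large sets. What we add is the observation that the direct definition and this
estimate together replace the recursive scheme.

\section{Notation and preliminaries}

\subsection{Notation.}
We denote the distance on $\T=\R/\Z$, and on $\R$, by $d$. The distance to the
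empty set is infinite. A proper arc $I\subseteq\T$ is identified with a real
interval of length $|I|$, and differences of points of $I$ are taken in this
interval. Intervals of times are intervals of integers. For a skew product $f$
and $n\in\Z$ we write $f^n(\theta,x)=(\theta+n\omega,f^n_\theta(x))$. An
\emph{orbit over $\theta$} is a sequence $x_k=f^k_\theta(x_0)$, $k\in\Z$.

\subsection{Invariant graphs.}
An \emph{invariant graph} is a measurable function $\varphi:\T\to\T$ with
$f_\theta(\varphi(\theta))=\varphi(\theta+\omega)$; as usual, graphs are
considered modulo null sets. Lifting Lebesgue measure to the graph gives an
ergodic measure $\mu_\varphi$, with Lyapunov exponent
$\lambda(\varphi)=\int\log\partial_xf_\theta(\varphi(\theta))\,d\theta$. A graph
without a continuous representative is an \emph{SNA} if $\lambda(\varphi)<0$,
and a \emph{strange nonchaotic repeller (SNR)} if $\lambda(\varphi)>0$. An
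invariant measure is \emph{physical} if its generic points have positive
Lebesgue measure in $\TT$.

\section{Statement of the quantitative results}

Let $(F_\tau)\in\mathcal P$ and let $\Lambda\subseteq[0,1]$ be an open interval.
The following conditions are imposed for every $\tau\in\Lambda$.
\smallskip

\noindent\emph{I. The regions.} Let $E=[e^-,e^+]$ and $C=[c^-,c^+]$ be disjoint
compact arcs of positive length. Let $\I(\tau)$ be the union of $N\geq1$
disjoint open arcs $I^1(\tau),\dots,I^N(\tau)$ of length at most $\eps$, with
endpoints continuous in $\tau$. We require
\begin{equation}\tag{$\mathcal A1$}\label{A1}
 f_{\tau,\theta}(\T\setminus E)\subseteq C\qquad\text{for }\theta\notin\I(\tau).
\end{equation}
Equivalently, the inverse of $f_{\tau,\theta}$ maps $\T\setminus C$ into $E$ for
these $\theta$.
\smallskip

\noindent\emph{II. The derivatives.} For some $\alpha>1$, $p\in\N$ and $S,L>0$,
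\begin{gather}
 \alpha^{-p}<\partial_xf<\alpha^p,\qquad
 \partial_xf>\alpha^{2/p}\text{ on }\T\times E,\qquad
 \partial_xf<\alpha^{-2/p}\text{ on }\T\times C,\tag{$\mathcal A2$}\label{A2}\\
 |\partial_\theta f|<S,\qquad|\partial_\tau f|<L.\tag{$\mathcal A3$}\label{A3}
\end{gather}
Here $f$ stands for $f_{\tau,\theta}(x)$.
\smallskip

\noindent\emph{III. Transversality.} For some $s\in(0,S)$,
\begin{equation}\tag{$\mathcal A4$}\label{A4}
 \begin{array}{l}
 |\partial_\theta f|>s\text{ on }\I(\tau)\times\T,\text{ and each }I^\iota(\tau)\\
 \text{contains exactly one }\theta\text{ with }f_{\tau,\theta}(c^+)=e^-.
 \end{array}
\end{equation}

\noindent\emph{IV. Relative motion.} Let $Q^\iota(\tau)\subseteq\R$ be the set
of values of $\partial_\tau f/\partial_\theta f$ on $I^\iota(\tau)\times\T$.
For some $\eta>0$,
\begin{equation}\tag{$\mathcal A5$}\label{A5}
 d(Q^\iota(\tau),Q^\kappa(\tau))>\eta\qquad\text{for }\iota\neq\kappa.
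\end{equation}

We call $\tau\in\Lambda$ \emph{symmetric} if
$f_{\tau,\theta+1/2}(-x)=-f_{\tau,\theta}(x)$ on $\TT$ and the regions share
this symmetry: $N=2$, $I^2(\tau)=I^1(\tau)+\frac12$, $E=-E$ and $C=-C$.

\begin{thm}\label{t.basic}
Given $\sigma,\nu,N,p,S,s,L,\eta$ and $\delta>0$, there are $\alpha_*,\eps_*>0$
with the following property. Suppose that $\omega\in\mathcal D(\sigma,\nu)$ and
that \eqref{A1}--\eqref{A5} hold with $\alpha>\alpha_*$ and $\eps<\eps_*$. Then
for all $\tau\in\Lambda$ outside a set of measure less than $\delta$, and for
all symmetric $\tau$,
\begin{equation}\tag{$*$}\label{star}
\left\{\begin{array}{l}
 f_\tau\text{ has an SNA }\varphi^-,\text{ an SNR }\varphi^+
   \text{ and no other invariant graph;}\\
 \mu_{\varphi^-}\text{ and }\mu_{\varphi^+}\text{ are the only ergodic measures;}\\
 \mu_{\varphi^-}\text{ is the only physical measure;}\\
 f_\tau\text{ is minimal.}
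\end{array}\right.
\end{equation}
\end{thm}

The second line of \eqref{star} also rules out further multi-valued invariant
graphs.
\smallskip

\noindent\emph{V. Weak hyperbolicity.} If $\alpha$ cannot be taken large, we
replace \eqref{A5} by the following conditions. Let $N=2$, let $\gamma,s'>0$,
and suppose $I^\iota(\tau)\subseteq\hat I^\iota$ for two fixed arcs $\hat I^1$
and $\hat I^2=\hat I^1+\frac12$. We require
\begin{gather}
 \partial_\tau f>\gamma,\qquad\partial_\theta f>s\text{ on }I^1(\tau)\times\T,
 \qquad\partial_\theta f<-s\text{ on }I^2(\tau)\times\T,
 \tag{$\mathcal A5'$}\label{A5p}\\
 |\partial_\theta f|<s'\qquad\text{for }\theta\notin\hat I^1\cup\hat I^2,\
 x\in C\cup E.\tag{$\mathcal A6'$}\label{A6p}
\end{gather}

\begin{thm}\label{t.refined}
Given $\sigma,\nu,\alpha,p,L,\gamma$, $A>1$ and $\delta>0$, there is $b_*$ with
the following property. Suppose that $\omega\in\mathcal D(\sigma,\nu)$, that
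\eqref{A1}--\eqref{A4}, \eqref{A5p} and \eqref{A6p} hold, and that for some
$b>b_*$
\[
 S<Ab,\qquad s>b/A,\qquad s'<A,\qquad|\hat I^1|<A/\sqrt b .
\]
Then the conclusion of Theorem~\ref{t.basic} holds.
\end{thm}

\begin{rem}
These are Theorems 3.1 and 3.2 of \cite{J2}. Condition $(\mathcal A9)$ of that
paper, on the speed of the endpoints of the arcs $I^\iota(\tau)$, is not needed.
On the other hand, we have written out three requirements that the proofs in
\cite{J2} use but its statements leave implicit. They are the symmetry of the
two regions in the clause on symmetric parameters and, in
Theorem~\ref{t.refined}, the length bound for the larger arcs $\hat I^\iota$ and
the validity of \eqref{A6p} on $E$. All three hold for the Arnold family treated
there. None of them concerns Theorem~\ref{t.main} or the measure estimate in
Theorem~\ref{t.basic}.
\end{rem}

\section{The basic construction}

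We assume \eqref{A1}--\eqref{A4} and $\omega\in\mathcal D(\sigma,\nu)$, and put
\[
 a=\alpha^{-2/p},\qquad B=\alpha^{2p}/(1-a).
\]
We work with constants $r\in(0,1)$, $S_0>0$ and $K,n_0\in\N$, to be specified in
the proofs of the two theorems, such that
\begin{gather}
 a\leq r^4,\qquad(B/a)^4\leq a^{-K},\tag{$\mathcal C1$}\label{C1}\\
 4a(S_0+r^KS)\leq(1-r)s,\qquad\eps\leq r^{n_0}\leq s/4,\tag{$\mathcal C2$}\label{C2}\\
 n_0>10K+1,\qquad 5N\sum_{n\geq n_0}nr^n<\frac1K,\qquad
 3r^n<\frac\sigma2(2n^3)^{-\nu}\ \ \forall n\geq n_0.\tag{$\mathcal C3$}\label{C3}
\end{gather}
Note that \eqref{C1} forces $K>4$, and that \eqref{C3} only asks for $n_0$ to be
large.

\subsection{The critical sets.}

For $x\in C$ and $y\in E$, the equation $f_{\tau,\theta}(x)=y$ has exactly one
solution $\theta=\Theta^\iota(\tau,x,y)$ in $I^\iota(\tau)$. Indeed, all
solutions are nondegenerate by \eqref{A4}, and the endpoints of $I^\iota(\tau)$
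are not solutions by \eqref{A1}. So the number of solutions is locally constant
on $C\times E$, and it equals one at $(c^+,e^-)$. By the implicit function
theorem $\Theta^\iota$ is $\mathcal C^1$, with
\begin{equation}\label{e.Theta}
 -\partial_\tau\Theta^\iota\in Q^\iota(\tau)\subseteq[-L/s,L/s],\qquad
 |\partial_x\Theta^\iota|\leq a/s,\qquad0<|\partial_y\Theta^\iota|\leq1/s .
\end{equation}

\begin{definition}
Let $(x_k)$ be an orbit of $f_\tau$ over $\theta$. A time $k\neq0$ is
\emph{regular} if $\theta+k\omega\notin\I(\tau)$ and
\[
 x_k\in C\ \text{ in case }k<0,\qquad x_{k+1}\in E\ \text{ in case }k>0.
\]
We say that $x_0$ has an \emph{$n$-regular past} over $(\tau,\theta)$ if, for
each $m=1,\dots,n$, fewer than $m/K$ of the times $-1,\dots,-m$ are irregular.
We say that $x_1$ has an \emph{$n$-regular future} over $(\tau,\theta)$ if the
same holds for the times $1,\dots,m$.

For $n>n_0$, the \emph{critical set} $I^\iota_n(\tau)$ consists of all
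$\theta\in I^\iota(\tau)$ over which some orbit has both properties. We put
$I^\iota_{n_0}(\tau)=I^\iota(\tau)$ and
$\I_n(\tau)=\bigcup_\iota I^\iota_n(\tau)$.
\end{definition}

By \eqref{A1}, at a regular time $k$ the points $x_k$ and $x_{k+1}$ both lie in
$C$ (if $k<0$) or both lie in $E$ (if $k>0$). For $n\geq K$, the first $K$ times
of an $n$-regular past or future are all regular. In particular $x_0\in C$ and
$x_1\in E$, respectively, and a critical point satisfies
$\theta=\Theta^\iota(\tau,x_0,x_1)$. The critical sets decrease with $n$ and are
compact for $n>n_0$. They may be empty.

\subsection{Size and motion of the critical sets.}

We call an interval $P\subseteq\Lambda$, possibly a single point,
\emph{admissible} if there are arcs $\hat I^\iota$ of length less than $1/10$
such that, for all $\tau\in P$ and all $\iota$, we have
$I^\iota(\tau)\subseteq\hat I^\iota$ and
\[
 \theta\notin\I(\tau),\quad|\partial_\theta f_{\tau,\theta}|\leq S_0
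 \text{ on }C\cup E\qquad
 \text{whenever }\theta\in\hat I^\iota+k\omega,\ 0<|k|\leq K .
\]
This condition concerns only the initial arcs and a bounded number of iterates.

\begin{lem}\label{l.compare}
Let $P$ be admissible, $\tau,\tau'\in P$, $\theta,\theta'\in\hat I^\iota$ and
$n\geq n_0$. Put
\[
 \Delta=\frac{(S_0+r^KS)|\theta-\theta'|+2L|\tau-\tau'|}{1-r}.
\]
If $x,x'$ have $n$-regular pasts over $(\tau,\theta)$ and $(\tau',\theta')$,
then $|x-x'|\leq\Delta+r^{2n}$. If $y,y'$ have $n$-regular futures over these
points, then $|y-y'|\leq a\Delta+r^{2n}$.
\end{lem}

\begin{proof}
Let $g=\alpha^{-p}(1-a)$. By \eqref{A2} we have $|E|\leq a$ and
$|f_{\tau,\theta}(\T\setminus C)|\geq1-a$. So the complements of $E$ and of $C$
have length at least $g$, and distances measured inside $E$ or $C$ exceed those
in $\T$ by a factor of at most $1/g$. Note that $B=\alpha^p/g$. Put
\[
 e=S|\theta-\theta'|+L|\tau-\tau'|,\qquad e_0=S_0|\theta-\theta'|+L|\tau-\tau'|.
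\]

Consider the orbits with $x_0=x$ and $x_0'=x'$. For $k\leq0$, let $D_k$ be the
distance from $x_k$ to $x'_k$, measured inside $C$ if both lie in $C$ and in
$\T$ otherwise. Comparing $x_{k+1}$ and $x'_{k+1}$ with
$f_{\tau,\theta+k\omega}(x'_k)$ gives, for $k<0$,
\begin{equation}\label{e.rec}
 D_{k+1}\leq\begin{cases}
 BD_k+Be&\text{always,}\\
 aD_k+Be&\text{if $k$ is regular for both orbits,}\\
 aD_k+e_0&\text{if }|k|\leq K.
 \end{cases}
\end{equation}
The last line uses admissibility: along the segment from $(\tau,\theta+k\omega)$
to $(\tau',\theta'+k\omega)$, the image of $x'_k$ stays in $C$ and travels a
distance of at most $e_0$.

For $m\leq n$, at most $2m/K$ of the times $-1,\dots,-m$ are irregular for one
of the orbits. By \eqref{C1}, the product of the coefficients of $D_k$ over
these $m$ times is at most
\begin{equation}\label{e.product}
 a^m(B/a)^{2m/K}\leq a^{m/2}\leq r^{2m}.
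\end{equation}
Also $Ba^{K/2}\leq ar^K$ by \eqref{C1}. Iterating \eqref{e.rec} from
$D_{-n}\leq1$, we obtain
\[
 D_0\leq\sum_{m=0}^{K-1}a^me_0+\sum_{m\geq K}a^{m/2}Be+r^{2n}
 \leq\frac{e_0+ar^Ke}{1-r}+r^{2n}\leq\Delta+r^{2n}.
\]

For the futures, take $x_1=y$ and $x'_1=y'$, define $D_k$ for $k\geq1$ using
$E$, and compare $x_k$ and $x'_k$ with
$(f_{\tau,\theta+k\omega})^{-1}(x'_{k+1})$. This gives \eqref{e.rec} with $D_k$
and $D_{k+1}$ interchanged. In the last line $e_0$ improves to $ae_0$, because
the preimage of $x'_{k+1}$ stays in $E$, where $\partial_xf>1/a$. The same
summation yields $D_1\leq a\Delta+r^{2n}$.
\end{proof}

If both hypotheses of the lemma hold, then \eqref{e.Theta} and \eqref{C2} give
\begin{equation}\label{e.key}
\begin{split}
 |\Theta^\iota(\tau',x',y')-\Theta^\iota(\tau',x,y)|
 &\leq\frac{2a\Delta+2r^{2n}}s\\
 &\leq\frac{|\theta-\theta'|}2+\frac{4aL}{(1-r)s}|\tau-\tau'|+\frac{r^n}2 .
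\end{split}
\end{equation}
Apply this to critical points $\theta=\Theta^\iota(\tau,x,y)\in I^\iota_n(\tau)$
and $\theta'=\Theta^\iota(\tau',x',y')\in I^\iota_n(\tau')$, where $n>n_0$.
Since $|\partial_\tau\Theta^\iota|\leq L/s$, we get
\begin{equation}\label{e.lip}
 |\theta-\theta'|\leq\frac{10L}{(1-r)s}|\tau-\tau'|+r^n .
\end{equation}
Together with $\eps\leq r^{n_0}$, this shows that
\begin{equation}\label{e.diam}
 \operatorname{diam}I^\iota_n(\tau)\leq r^n\qquad
 \text{for all }\tau\in P\text{ and }n\geq n_0 .
\end{equation}

\subsection{Slow recurrence.}

\begin{prop}\label{p.criterion}
Suppose that $\tau$ lies in an admissible interval and that
\begin{equation}\tag{$\mathcal R$}\label{R}
 d(\I_n(\tau),\I_n(\tau)+k\omega)>2r^n\qquad
 \text{for all }n\geq n_0\text{ and }0<|k|\leq n^3 .
\end{equation}
Then $f_\tau$ satisfies \eqref{star}.
\end{prop}

The proof occupies this subsection and the next two, in which $\tau$ is fixed
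and omitted from the notation.

Given $\theta$, call $t\in\Z$ a \emph{visit} if $\theta+t\omega\in\I$. Its
\emph{depth} is $j=\sup\{n\mid\theta+t\omega\in\I_n\}$ and its \emph{shadow} is
$[t-2j,t+2j]$, which means $\Z$ if $j=\infty$. Let $U_n$ be the closed
$r^n$-neighbourhood of $\I_n$. For $\theta\in U_n$ put
\[
 Z(\theta,n)=\bigcup_{j=n_0}^n\ \bigcup_{t\neq0:\ \theta+t\omega\in U_j}[t-2j,t+2j].
\]

\begin{lem}\label{l.sparse}
The set $Z(\theta,n)$ does not contain $0$. For every $m\geq1$ it contains fewer
than $m/K$ elements of $[1,m]$, and fewer than $m/K$ elements of $[-m,-1]$.
\end{lem}

\begin{proof}
By \eqref{R}, the times $t$ with $\theta+t\omega\in U_j$ are more than $j^3$
apart, and $t=0$ is one of them. So the others satisfy $2j<|t|/2$, which proves
the first claim. If $[t-2j,t+2j]$ meets $[1,m]$, then $0<t\leq2m$, and there are
at most $2m/j^3$ such $t$. The number of elements in $[1,m]$ is thus at most
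$\sum_{j\geq n_0}5j\cdot2m/j^3\leq10m/(n_0-1)<m/K$. The same count applies to
$[-m,-1]$.
\end{proof}

A non-empty finite interval of times is \emph{complete} if it contains the
shadow of every visit in it.

\begin{lem}\label{l.block}
If $[u,v)$ is complete for $\theta$, then every orbit over $\theta$ with
$x_u\notin E$ has $x_v\in C$.
\end{lem}

\begin{proof}
Take a counterexample with $v-u$ minimal, so that $x_u\notin E$ and
$x_v\notin C$. By \eqref{A1} there is a visit in $[u,v)$. Choose one of maximal
depth $n$, which is finite by completeness, and shift time so that this visit is
$0$. Then $[-2n,2n]\subseteq[u,v)$, and the shadows of all other visits in
$[u,v)$ lie in $Z=Z(\theta,n)$.

Let $0<|k|\leq n+1$ and $k\notin Z$. Then $k$ is not a visit, and each of these
other shadows lies on one side of $k$. If $k<0$, it follows that $[u,k)$ is
complete, so $x_k\in C$ by minimality. If $k>0$, then $[k+1,v)$ is complete, so
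$x_{k+1}\in E$ by minimality. In both cases $k$ is regular.
Lemma~\ref{l.sparse} now gives $\theta\in\I_{n+1}$, although the visit $0$ has
depth $n$.
\end{proof}

\subsection{Existence and uniqueness of the invariant graphs.}

Let $G$ be the set of $\theta$ for which $0$ lies in no shadow. Then
\[
 \T\setminus G=\bigcup_{j\geq n_0}\bigcup_{|t|\leq2j}(\I_j-t\omega),
\]
so $\Leb(G)>1-1/K$ by \eqref{e.diam} and \eqref{C3}. If $n\geq1$ and both
$\theta$ and $\theta+n\omega$ lie in $G$, then $[0,n)$ is complete. Hence
\begin{equation}\label{e.trap}
 f^n_\theta(\T\setminus E)\subseteq C,\qquad
 f^{-n}_{\theta+n\omega}(\T\setminus C)\subseteq E .
\end{equation}
For almost every $\theta$, the times $k$ with $\theta+k\omega\in G$ have density
$\Leb(G)$ in both directions. By \eqref{e.trap}, an orbit that starts over $G$
outside $E$ is in $C$ at all later such times. A product of $n$ derivatives
$\partial_xf$, at most $n/K$ of which are taken outside $C$, is at most
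$a^n(B/a)^{n/K}\leq r^n$.

Consequently the arcs $f^n_{\theta-n\omega}(C)$, with $n\geq0$ and
$\theta-n\omega\in G$, decrease to a point $\varphi^-(\theta)$ for almost every
$\theta$. In the same way, the arcs $f^{-n}_{\theta+n\omega}(E)$ with $n\geq0$
and $\theta+n\omega\in G$ decrease to a point $\varphi^+(\theta)$, and
\begin{equation}\label{e.shrink}
 |f^n_\theta(\T\setminus E)|\to0,\quad|f^{-n}_\theta(\T\setminus C)|\to0
 \qquad(n\to\infty)\quad\text{for almost every }\theta\in G .
\end{equation}
The functions $\varphi^\pm$ are measurable and invariant by construction. Almost
everywhere on $G$ we have $\varphi^-\in C$ and $\varphi^+\in E$, so
$\lambda(\varphi^-)\leq\log r<0$ and $\lambda(\varphi^+)\geq-\log r>0$.

Let $\theta$ be typical and $x\neq\varphi^+(\theta)$. By the definition of
$\varphi^+$, there is $n\geq0$ with $\theta+n\omega\in G$ and
$f^n_\theta(x)\notin E$. Since $\varphi^-(\theta+n\omega)\notin E$ as well,
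\eqref{e.shrink} shows that the orbit of $(\theta,x)$ is asymptotic to that of
$(\theta,\varphi^-(\theta))$. It is therefore generic for $\mu_{\varphi^-}$.
Thus $\mu_{\varphi^-}$ is the only physical measure. Every invariant probability
measure projects to Lebesgue measure, so the only ergodic ones are
$\mu_{\varphi^\pm}$. In particular there is no other invariant graph.

It remains to prove minimality. This will also show that $\varphi^\pm$ have no
continuous representatives, since a continuous invariant graph is a proper
compact invariant set.

\subsection{Minimality.}

Let $J=\Theta^1(C\times E)$, a compact arc of positive length in $I^1$. Suppose
we are given $\theta_n\in J\cap I^1_n$, and put
\[
 W_n=J\cap[\theta_n-r^n,\theta_n+r^n],\qquad Z_n=Z(\theta_n,n).
\]
Then
\begin{equation}\label{e.uniform}
 \text{for every }\theta\in W_n,\text{ the shadows of all visits $t$ with }
 0<|t|\leq n^3\text{ lie in }Z_n .
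\end{equation}
Indeed, $\theta\in U_n$, so such a visit has depth $j<n$ by \eqref{R}, and then
$\theta_n+t\omega\in U_j$.

\begin{lem}\label{l.cross}
Let $u,v\in(2n,n^3]$ with $-u,v\notin Z_n$.
\begin{itemize}
\item[(a)] Consider any orbit over a point of $W_n$. If $x_{-u}\in C$, then
$x_0$ has a $u$-regular past. If $x_v\in E$, then $x_1$ has a $(v-1)$-regular
future.
\item[(b)] For all $x\in C$ and $y\in E$, there is an orbit over some
$\theta\in W_n$ with $x_{-u}=x$ and $x_v=y$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $k\in[-u,-1]\setminus Z_n$. By \eqref{e.uniform}, $k$ is not a visit and
$[-u,k)$ is empty or complete. So $k$ is regular by Lemma~\ref{l.block}. For
$k\in[1,v-1]\setminus Z_n$ use $[k+1,v)$ instead. Now apply
Lemma~\ref{l.sparse}.

(b) By (a), the formula
\[
 T(\theta)=\Theta^1\bigl(f^u_{\theta-u\omega}(x),\,f^{1-v}_{\theta+v\omega}(y)\bigr)
\]
defines a continuous map $W_n\to J$. If $n=n_0$, then $W_n=J$. If $n>n_0$, then
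\eqref{e.key}, applied with an orbit that makes $\theta_n$ critical, gives
$|T(\theta)-\theta_n|\leq\frac12|\theta-\theta_n|+\frac12r^n\leq r^n$. So $T$
maps the arc $W_n$ into itself. Any fixed point has the required property.
\end{proof}

By Lemma~\ref{l.sparse}, suitable $u$ and $v$ exist in $(2n,4n]$ and also in
$(n^2,2n^2]$. The point $\theta$ in (b) lies in $J\cap I^1_{n+1}$ by (a).
Starting from any $\theta_{n_0}\in J$, we thus obtain points $\theta_n$ for all
$n\geq n_0$.

Now let $M$ be a minimal set. It supports an ergodic measure, so it contains
almost all of one of the graphs $\varphi^\pm$. Suppose first that this graph is
$\varphi^-$. For large $n$, fix $x\in C$ and $u\in(n^2,2n^2]$ with
$-u\notin Z_n$. Let $y\in E$ and $v\in(2n,4n]\setminus Z_n$ be arbitrary, and
take $\theta$ and $(x_k)$ from Lemma~\ref{l.cross}(b).

We show that $(\theta,x_0)$ is very close to $M$. If $\theta'\in W_n$ and
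$\theta'-u\omega\notin G$, then $-u$ lies in the shadow of a visit $t$ of
$\theta'$. By \eqref{e.uniform}, either $t=0$ or $|t|>n^3$. In both cases
$|t+u|\geq n^2$, so $t$ has depth at least $n^2/2$. The set of these $\theta'$
therefore has measure at most $5N\sum_{j\geq n^2/2}jr^j=o(r^{n^2/3})$. As
$|W_n|\geq r^n$ for large $n$, we can choose $\theta'\in W_n$ with
\[
 |\theta-\theta'|\leq r^{n^2/3},\qquad(\theta',\varphi^-(\theta'))\in M,\qquad
 f^{-u}_{\theta'}(\varphi^-(\theta'))=\varphi^-(\theta'-u\omega)\in C .
\]
By Lemma~\ref{l.cross}(a), both $x_0$ and $\varphi^-(\theta')$ have $u$-regular
pasts. Lemma~\ref{l.compare} then gives $d((\theta,x_0),M)=O(r^{n^2/3})$.

Since $f$ is Lipschitz and $v\leq4n$, applying $f^v$ enlarges this distance by a
factor that is at most exponential in $n$. Hence the continuous function
\[
 H(\vartheta)=\max_{y\in E}d((\vartheta,y),M)
\]
satisfies $H(\theta_n+v\omega)\to0$ as $n\to\infty$, uniformly in
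$v\in(2n,4n]\setminus Z_n$. These $v$ make up a proportion of at least $1-2/K$
of $(2n,4n]$. By unique ergodicity of the rotation, each closed set
$\{H\leq\xi\}$ with $\xi>0$ has measure at least $1-2/K$. So does $\{H=0\}$.

As $1-2/K>1/K$, there is a point $\vartheta\in G$ that satisfies
\eqref{e.shrink} and has $\{\vartheta\}\times E\subseteq M$. The forward images
of this segment have lengths tending to $1$. By compactness $M$ contains a whole
fibre, and by invariance a dense set of fibres. Thus $M=\TT$.

If $M$ contains $\varphi^+$, we exchange past and future. Fix $y\in E$ and
$v\in(n^2,2n^2]\setminus Z_n$, and let $x\in C$ and $u\in(2n,4n]$ vary, with
$-u\notin Z_n$. Choose $\theta'$ with $\theta'+v\omega\in G$, compare $x_1$ with
$\varphi^+(\theta'+\omega)$, and apply $f^{-u-1}$. The same estimates give
$\{\vartheta\}\times C\subseteq M$ for a set of $\vartheta$ of measure at least
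$1-2/K$, and the second half of \eqref{e.shrink} gives $M=\TT$. This proves
Proposition~\ref{p.criterion}.\qed

\subsection{Proof of Theorem~\ref{t.basic}.}\label{s.exclusion}

We begin with two observations that will also serve for
Theorem~\ref{t.refined}. First, in an admissible interval $P$, condition
\eqref{R} fails at a level $n>n_0$ exactly on the sets
\[
 X^{\iota,\kappa}_{n,k}=\{\tau\in P\mid
 d(I^\iota_n(\tau)+k\omega,I^\kappa_n(\tau))\leq2r^n\},\qquad0<|k|\leq n^3 .
\]
For $\iota=\kappa$ these are empty, by \eqref{e.diam}, \eqref{C3} and the
Diophantine condition. If $\tau,\tau'\in X^{\iota,\kappa}_{n,k}$, there are
$\theta_j\in I^j_n(\tau)$ and $\theta_j'\in I^j_n(\tau')$, $j=\iota,\kappa$,
with
\begin{equation}\label{e.resonance}
 |(\theta'_\iota-\theta_\iota)-(\theta'_\kappa-\theta_\kappa)|\leq4r^n .
\end{equation}
This holds in $\R$, and not only modulo one, because the arcs $\hat I^j$ are
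short.

Secondly, any set of the form $Y=Y_0\cup(Y_0+\frac12)$ satisfies
\begin{equation}\label{e.half}
 d(Y,Y+k\omega)>\tfrac\sigma2|2k|^{-\nu}-\operatorname{diam}Y_0\qquad(k\neq0).
\end{equation}
If $\tau$ is symmetric, then $(\theta,x)\mapsto(\theta+\frac12,-x)$ maps orbits
to orbits and preserves regular times, so $I^2_n(\tau)=I^1_n(\tau)+\frac12$. By
\eqref{e.diam}, \eqref{e.half} and \eqref{C3}, every symmetric parameter in an
admissible interval therefore satisfies \eqref{R}.
\smallskip

\noindent\emph{The constants.} Take $r=\frac12$, $K=4p^2+8$ and $S_0=S$. For
$a\leq\frac1{16}$ we have $B/a\leq a^{-p^2-2}$, which gives \eqref{C1}.
Conditions \eqref{C2} and \eqref{C3} hold if $\alpha$ and $n_0$ are large and
$\eps<\eps_*:=r^{n_0}$. For symmetric $\tau$, the interval $\{\tau\}$ is
admissible by \eqref{e.half}, so these parameters are settled. Below, implied
constants depend only on $N,p,S,s,L,\eta$.
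\smallskip

\noindent\emph{The level $n_0$.} Let $h=r^{n_0/2}$ and cut $\Lambda$ into at
most $2/h$ intervals $P$ of length at most $h$. The point
$z^\iota(\tau)=\Theta^\iota(\tau,c^+,e^-)\in I^\iota(\tau)$ moves with speed at
most $L/s$. So the arcs $I^\iota(\tau)$, $\tau\in P$, lie in one arc
$\hat I^\iota$ of length $O(h)$. Discard $P$ if
$d(\hat I^\iota+k\omega,\hat I^\kappa)\leq2h$ for some $\iota,\kappa$ and some
$0<|k|\leq n_0^3$. In that case
\[
 d(z^\kappa(\tau)-z^\iota(\tau),k\omega)=O(h)\qquad\text{for all }\tau\in P.
\]
For $\iota=\kappa$ and large $n_0$, this contradicts the Diophantine condition.
For $\iota\neq\kappa$, the derivative of $z^\kappa-z^\iota$ has modulus between
$\eta$ and $2L/s$, so the estimate confines $\tau$ to a subset of $\Lambda$ of
measure $O(h)$. Altogether we discard measure $O(n_0^3h)$. The remaining
intervals are admissible, and \eqref{R} holds on them for $n=n_0$.
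\smallskip

\noindent\emph{The levels $n>n_0$.} Fix a remaining $P$ and $\iota\neq\kappa$.
Let $\tau,\tau'\in X^{\iota,\kappa}_{n,k}$ and take $\theta_j,\theta'_j$ as in
\eqref{e.resonance}. Write $\theta_j=\Theta^j(\tau,x^j,y^j)$, where $x^j$ has an
$n$-regular past and $y^j$ an $n$-regular future, and put
\[
 \zeta_j=\Theta^j(\tau',x^j,y^j)-\Theta^j(\tau,x^j,y^j).
\]
By \eqref{A5}, \eqref{e.Theta} and the mean value theorem,
$|\zeta_\iota-\zeta_\kappa|\geq\eta|\tau-\tau'|$. By \eqref{e.lip} we have
$\Delta=O(|\tau-\tau'|+r^n)$, so the first inequality in \eqref{e.key} gives
\[
 \theta'_j-\theta_j=\zeta_j+O(a|\tau-\tau'|+r^n).
\]
Now \eqref{e.resonance} yields $\eta|\tau-\tau'|=O(a|\tau-\tau'|+r^n)$. If
$\alpha$ is large, it follows that $X^{\iota,\kappa}_{n,k}$ lies in an interval
of length $O(r^n)$.

Summed over $P,\iota,\kappa,k$ and $n$, these intervals have length
$O(h^{-1}\sum_{n>n_0}n^3r^n)=O(n_0^3h)$. So the total excluded measure is
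$O(n_0^32^{-n_0/2})$, which is less than $\delta$ for large $n_0$.
Proposition~\ref{p.criterion} applies to all other parameters.\qed

\subsection{Proof of Theorem~\ref{t.main}.}

Let $\alpha_*,\eps_*$ be given by Theorem~\ref{t.basic} for $N=S=L=2$, $p=4$,
$s=\eta=1$ and $\delta=\frac1{16}$. Fix
$0<\rho<\min\{\frac1{32},\frac{\eps_*}4\}$ and let
$\Lambda=(\frac7{16},\frac9{16})$. For large $\beta$, define a circle
diffeomorphism $h_\beta$ by $\tan\pi h_\beta(x)=\beta\tan\pi x$, and let
\[
 f_{\tau,\theta}(x)=h_\beta(x)+\tfrac12+w(\tau,\theta),\qquad
 w(\tau,\theta)=\tau-\tfrac12+\tfrac14\sin2\pi\theta .
\]
Take $\alpha=\sqrt\beta>\alpha_*$, $E=[-\beta^{-2/3},\beta^{-2/3}]$,
$C=[\rho,1-\rho]$ and $\I(\tau)=\{\theta\mid|w(\tau,\theta)|<2\rho\}$.

Condition \eqref{A3} is clear, and \eqref{A2} follows for large $\beta$ from
$h_\beta'(x)=\beta/(\cos^2\pi x+\beta^2\sin^2\pi x)$. On $\I(\tau)$ we have
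$|\sin2\pi\theta|<\frac12$. So $\I(\tau)$ consists of two arcs, on which
$\partial_\theta w$ has opposite signs and modulus between $\pi\sqrt3/4>1$ and
$\pi/2$. These arcs are shorter than $4\rho$, and \eqref{A5} holds because
$4/\pi>1$. Finally, $h_\beta+\frac12\to0$ in $\T$ as $\beta\to\infty$, uniformly
outside $E$. Since $2\rho\leq|w|\leq\frac5{16}$ outside $\I(\tau)$, this gives
\eqref{A1}. Since $w$ maps each of the two arcs monotonically onto
$(-2\rho,2\rho)$, it also gives \eqref{A4}.

For fixed large $\beta$, all these estimates hold with a uniform margin. They
therefore persist, with the same $E$, $C$ and $\I(\tau)$, on a
$\mathcal C^1$-neighbourhood $\mathcal U$ of this family. As $\delta<|\Lambda|$,
Theorem~\ref{t.basic} completes the proof.\qed

\section{The weakly hyperbolic case}

We now prove Theorem~\ref{t.refined}. Proposition~\ref{p.criterion} applies
unchanged. Only the relative speed of the critical sets needs a new argument,
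because $a$ is no longer small. As in \cite{J2}, it comes from the signs in
\eqref{A5p}.

\subsection{The constants and the first levels.}

Take $r=a^{1/4}$ and $S_0=s'$. Choose $K$ with $(B/a)^{2/K}\leq r^{-1/4}$ and
$8A^2r^K\leq1-r$, and then $n_0$ satisfying \eqref{C3}. Then \eqref{C1} holds.
For large $b$ we also have \eqref{C2}, and even
\begin{equation}\label{e.strong}
 4(S_0+r^KS)\leq(1-r)s .
\end{equation}
Apply \eqref{e.half} with $Y_0=\hat I^1$, which has length less than
$A/\sqrt b$. For large $b$, it shows that $P=\Lambda$ is admissible and that
\eqref{R} holds on all of $\Lambda$ for $n_0\leq n\leq(\log b)^2$. In particular
the symmetric parameters are settled. It remains to estimate the sets
$X^{1,2}_{n,k}=X^{2,1}_{n,-k}$ for $n>(\log b)^2$, that is, for
$b<\exp(\sqrt n)$. From now on, implied constants are independent of $b$ and
$n$, and $b$ is large.

\subsection{The relative speed of the critical sets.}

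\begin{lem}\label{l.speed}
Let $n>(\log b)^2$, $0<\tau'-\tau\leq r^{n/2}$, $\theta\in I^j_n(\tau)$ and
$\theta'\in I^j_n(\tau')$. Then
\[
 (-1)^j(\theta'-\theta)\geq\frac\gamma{2S}(\tau'-\tau)-O(r^n).
\]
\end{lem}

\begin{proof}
Let $(x_k)$ and $(x'_k)$ be orbits that make $\theta$ and $\theta'$ critical,
and let $m=\lfloor n/2\rfloor$. We use the notation of the proof of
Lemma~\ref{l.compare}. By \eqref{e.lip}, $e=O(br^{n/2})=O(r^{n/3})$. Iterate the
first two lines of \eqref{e.rec} from time $-n$, and their counterparts from
time $n+1$. For $-m\leq k\leq m+1$ this gives
\[
 D_k\leq(B/a)^{2n/K}\Bigl(a^{n/2}+\frac{Be}{1-a}\Bigr)=O(r^{n/12}).
\]
So the signed differences $\delta_k=x'_k-x_k$, with $|\delta_k|=D_k$, are small.
The mean value theorem therefore gives identities in $\R$,
\begin{equation}\label{e.signed}
 \delta_{k+1}-a_k\delta_k=\beta_k(\theta'-\theta)+\gamma_k(\tau'-\tau),
 \qquad|k|\leq m,
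\end{equation}
where $a_k>0$, $\beta_k$ and $\gamma_k>\gamma$ are values of $\partial_xf$,
$\partial_\theta f$ and $\partial_\tau f$ at intermediate points. We have
$|\beta_k|\leq S$ always, and $|\beta_k|\leq S_0$ for $0<|k|\leq K$. For $k=0$
we obtain \eqref{e.signed} by applying the mean value theorem to $\Theta^j$ on
$\Lambda\times C\times E$. This ensures $a_0<a$ and $(-1)^{j+1}\beta_0>s$.

Define positive weights by $w_0=1$ and $w_{k-1}=a_kw_k$. Then $w_k\leq r^{2|k|}$
by \eqref{e.product}. Multiply \eqref{e.signed} by $w_k$ and sum over
$|k|\leq m$. The left side telescopes, and we get
\[
 \Bigl(\sum_kw_k\beta_k\Bigr)(\theta'-\theta)
 +\Bigl(\sum_kw_k\gamma_k\Bigr)(\tau'-\tau)=O(r^n).
\]
The second sum exceeds $\gamma$. By \eqref{e.strong}, the first differs from
$\beta_0$ by at most $2(S_0+r^KS)/(1-r)\leq s/2$. So it has the sign
$(-1)^{j+1}$ and modulus between $s/2\geq1$ and $2S$. Dividing by it proves the
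lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{t.refined}.}

By Lemma~\ref{l.speed} and \eqref{e.resonance}, two points of $X^{1,2}_{n,k}$ at
distance at most $r^{n/2}$ are in fact at distance $O(br^n)$. So this set is
covered by $O(r^{-n/2})$ intervals of length $O(br^n)$. The parameters that
violate \eqref{R} therefore lie in a set of measure
\[
 O\Bigl(\sum_{n>(\log b)^2}n^3\exp(\sqrt n)\,r^{n/2}\Bigr),
\]
which is less than $\delta$ for large $b$. Proposition~\ref{p.criterion} applies
to all other parameters.\qed

\end{document}
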